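\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{context}[theorem]{Context}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
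\DeclareMathOperator{\wt}{wt}

\title[Leavitt algebras and Cohn's embedding theorem]{Valuations on Leavitt algebras and the scope of Cohn's embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a ring with a valuation into an ordered abelian group $\Gamma$. For $\Gamma=\bZ$, a theorem of Cohn says that $R$ embeds in a skew field as soon as its associated graded ring is an Ore domain.

We show that this is true for no other non-trivial $\Gamma$, even if the graded ring is commutative. We also determine the groups for which it suffices that the graded ring be a finitely generated commutative algebra, or a graded field. As an application we obtain a finitely presented $*$-ordered domain with no homomorphism to a skew field.

The main technical result is that a Leavitt algebra $L(m,n)$, with $m,n\ge2$, over a countable field with a non-discrete real valuation carries a valuation whose graded ring is that of a polynomial ring in one variable.
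\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

A \emph{valuation} on a non-zero unital ring $R$, with values in an ordered abelian group $\Gamma$, is a map $v:R\to\Gamma\cup\{\infty\}$ such that
\[v(f)=\infty\iff f=0,\qquad v(fg)=v(f)+v(g),\qquad v(f-g)\ge\min\{v(f),v(g)\}.\]
Its \emph{graded ring} is the domain $\gr R=\bigoplus_{\gamma}R^{\ge\gamma}/R^{>\gamma}$.

One of the basic methods for embedding a non-Ore domain in a skew field is the following theorem of 1961. It is the method by which enveloping algebras of arbitrary Lie algebras were first embedded.

\begin{fact}[Cohn \cite{Cohn61}; see also {\cite[Sec.~2.6]{Cohn95}} and \cite{Lichtman}]\label{fact:cohn}
If $R$ has a valuation with values in $\bZ$ and $\gr R$ is a right Ore domain, then $R$ embeds in a skew field.
\end{fact}

The proof goes through an approximate Ore condition:
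\begin{enumerate}[label=\textbf{(AO)},ref=(AO),leftmargin=*]
\item\label{AO} for all non-zero $a,b\in R$ and all $\gamma\in\Gamma$ there are non-zero $x,y\in R$ with $v(ax-by)>v(ax)+\gamma$.
\end{enumerate}
The hypothesis on $\gr R$ gives the case $\gamma=0$, and when $\Gamma=\bZ$ the other cases follow by iteration. For any other non-trivial $\Gamma$ the successive improvements may remain bounded. This leaves the first of the following questions, on which the second has a close bearing.
\begin{enumerate}[label=(Q\arabic*),ref=(Q\arabic*)]
\item\label{Q1} For which value groups is Cohn's theorem true? Is it true for real valuations, at least if $\gr R$ is commutative, or commutative and finitely generated?
\item\label{Q2} Does every $*$-ordered domain embed in a skew field?
\end{enumerate}

Cohn's method was taken up for general value groups by Dauns \cite{Dauns}, and Valitskas \cite{Valitskas} proved that \ref{AO} implies embeddability over any ordered group. In non-archimedean analysis, microlocalization is carried out for multiplicative norms satisfying $|ab-ba|\le c|ab|$ with a uniform constant $c<1$ \cite[Appendix]{Zabradi}. Neither hypothesis is a condition on the graded ring alone.

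The $*$-orderings in \ref{Q2} are those of Marshall \cite{Marshall}; see Definition~\ref{def:star}. Craven and Smith \cite{CravenSmith} studied them on Ore domains, and Cimpri\v c \cite{Cimpric} constructed them on free skew fields. Klep \cite{Klep} showed that the natural valuation of a $*$-ordered domain always satisfies the graded Ore condition, and that its graded ring is commutative if the ring has an imaginary unit. For such rings, then, Cohn's theorem for all value groups would have answered \ref{Q2} positively.

To our knowledge neither question has been settled. We answer \ref{Q1} completely, and obtain in particular the following.
\begin{enumerate}[label=(C\arabic*),ref=(C\arabic*)]
\item There is a Banach $\bC_p$-algebra with a multiplicative norm which has the same graded ring as the Tate algebra in one variable, but admits an invertible $3\times2$ matrix (Corollary~\ref{cor:banach}).
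\item The answer to \ref{Q2} is negative (Theorem~\ref{intro:C}).
\end{enumerate}

\subsection{Setting and main results}

The letter $k$ denotes a field, and valuations on $k$-algebras are assumed to be trivial on $k$. A \emph{graded field} is a commutative graded ring whose non-zero homogeneous elements are units. A ring has \emph{invariant basis number} (IBN) if all its invertible matrices are square. A ring without IBN has no homomorphism to a skew field.

\begin{thmA}[\ref{thm:classification}]\label{intro:A}
Let $\Gamma$ be an ordered abelian group, and consider valuations with values in $\Gamma$.
\begin{enumerate}
\item All valued rings whose graded ring is a right Ore domain embed in skew fields if and only if $\Gamma$ is cyclic. The same holds with ``commutative'' in place of ``a right Ore domain''.
\item All valued $k$-algebras whose graded ring is a finitely generated commutative $k$-algebra embed in skew fields if and only if $\Gamma$ is locally cyclic.
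\item All valued rings whose graded ring is a graded field embed in skew fields if and only if $\Gamma$ is archimedean.
\end{enumerate}
Whenever the condition on $\Gamma$ fails, there is a counterexample without IBN.
\end{thmA}

For a commutative ring $\Lambda$, the \emph{Leavitt algebra} $L_\Lambda(m,n)$ is the $\Lambda$-algebra generated by the entries of an $m\times n$ matrix $A$ and an $n\times m$ matrix $B$, subject to $AB=1$ and $BA=1$ \cite{Leavitt}. It does not have IBN if $m\ne n$. All our counterexamples come from the next result.

\begin{thmA}[\ref{thm:dense} and \ref{thm:nonarch}]\label{intro:B}
Let $m,n\ge2$.
\begin{enumerate}
\item Let $\Lambda$ be a countable commutative ring with a real valuation. Suppose that $\gr\Lambda$ is a graded field and that the value group is dense in $\bR$. Then the valuation extends to $L_\Lambda(m,n)$, with the same value group, so that
\[\gr L_\Lambda(m,n)=(\gr\Lambda)[t].\]
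\item If $\Gamma$ is not archimedean, then the free product of $L_k(m,n)$ with a free algebra of finite rank has a valuation into $\Gamma$ with graded ring $k[y^{\pm1},\tau^{\pm1},t^{\pm1}]$. If $k$ is countable, a free algebra of countable rank gives the graded field $k(\tau)[y^{\pm1},t^{\pm1}]$.
\end{enumerate}
\end{thmA}

The proof starts from a solution of the homogeneous equations $AB=0$, $BA=0$ in a skew polynomial ring $P[t;\sigma]$, where $P$ is a commutative polynomial ring and $\sigma$ shifts its variables. This identifies the Leavitt algebra, as a module, with a subring of $P[t;\sigma]$. The two products differ by terms obtained by deleting letters where two words meet. We then choose a valuation on $P$ for which $\sigma$ acts trivially on $\gr P$, while deleting a letter lowers values by a bounded amount. Giving $t$ a sufficiently negative value makes the difference between the products invisible in the graded ring. The two requirements on $P$ can be reconciled as soon as $\Gamma$ contains a bounded strictly increasing sequence.

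Several ingredients are classical. The normal form in Leavitt algebras goes back to Cohn \cite{Cohn66}. The encoding of words in a skew polynomial ring is the device behind Jategaonkar's embeddings of free algebras \cite{Jategaonkar} and the letterplace embedding \cite{LaScala}. Lemma~\ref{lem:immediate} is a version, in several variables, of the construction of immediate extensions from pseudo-convergent sequences of transcendental type \cite{Kaplansky}. Finally, the non-archimedean case exploits the fact that a $\bZ$-filtered ring can fail to embed in a skew field although its graded ring does. To our knowledge the first examples of that phenomenon are due to Valitskas; we do not use them.

\subsection{Structure of the paper}

Section~\ref{sec:leavitt} contains the formal part of the argument. It reduces the construction of valuations on Leavitt algebras to a problem about commutative rings (Proposition~\ref{prop:criterion}).

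Section~\ref{sec:shifts} constructs the required valuations and proves Theorem~\ref{intro:B}.

Section~\ref{sec:embedding} deduces Theorem~\ref{intro:A} and the following answer to \ref{Q2}.

\begin{thmA}[\ref{thm:star}]\label{intro:C}
Let $L=L_\bQ(3,2)$. The finitely presented algebra $L\otimes_\bQ L^{\op}$, with the involution exchanging the factors, is a $*$-orderable domain without IBN.
\end{thmA}

\section{Leavitt algebras and skew polynomial rings}\label{sec:leavitt}

\subsection{Valued rings}

We write $\ini(f)\in\gr R$ for the initial form of a non-zero $f\in R$. Integers have non-negative value under any valuation. Suppose that $v(1)=0$ and that $v$ satisfies the axioms of a valuation, except that only $v(fg)\ge v(f)+v(g)$ is required. Then $\gr R$ is still defined, and $v$ is a valuation if $\gr R$ is a domain. We need two standard constructions.

\begin{lemma}\label{lem:skew}
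Let $P$ be a commutative ring with a valuation $\nu$ into $\Gamma$, let $\mu\in\Gamma$, and let $\sigma$ be an endomorphism of $P$ with $\nu(\sigma f-f)>\nu(f)$ for all $f\ne0$. Then
\[v\Big(\sum_d f_dt^d\Big)=\min_d\big(\nu(f_d)+d\mu\big)\]
is a valuation on the skew polynomial ring $P[t;\sigma]$, in which $tf=\sigma(f)t$. Its graded ring is the commutative polynomial ring $(\gr P)[t]$. If $\sigma$ is bijective, the same holds for Laurent polynomials.
\begin{proof}
We have $ft^d\cdot gt^e=f\sigma^d(g)t^{d+e}$, and $\sigma^d(g)$ has the same initial form as $g$. So the graded ring is as stated, and it is a domain.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:tensor}
Let $R,R'$ be $k$-algebras with valuations into $\Gamma$ such that $\gr R\otimes_k\gr R'$ is a domain. For non-zero $h\in R\otimes_kR'$ there is a largest $\gamma=:v(h)$ such that $h$ is a sum of tensors $f\otimes f'$ with $v(f)+v(f')\ge\gamma$. This defines a valuation with graded ring $\gr R\otimes_k\gr R'$.
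\begin{proof}
Call a finite family orthogonal if its initial forms are linearly independent over $k$. The value of a linear combination of such a family is the least value of a member that occurs in it. A finite-dimensional subspace takes finitely many values, so every orthogonal family in it extends to an orthogonal basis.

Write $h=\sum c_{ij}e_i\otimes e'_j$ with $(e_i)$ and $(e'_j)$ orthogonal. Given any other expression of $h$, enlarge the two families so that they span its entries, and expand. This shows that $v(h)$ exists and equals $\min\{v(e_i)+v(e'_j):c_{ij}\ne0\}$. Hence the natural surjection $\gr R\otimes_k\gr R'\to\gr(R\otimes_kR')$ is injective.
\end{proof}
\end{lemma}

\subsection{Normal words}

\begin{context}\label{cont:R}
In this section and the next, $\Lambda$ is a commutative ring, $m,n\ge2$, and $U$ is a possibly empty set of letters. We let $R$ be the free product of the $\Lambda$-algebras $L_\Lambda(m,n)$ and $\Lambda\langle U\rangle$. We write $A=(a_{ij})$ and $B=(b_{ji})$, with $0\le i<m$ and $0\le j<n$. The alphabet $S$ consists of the entries of $A$ and $B$ together with $U$.
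\end{context}

\begin{definition}
A word over $S$ is \emph{normal} if it has no subword of the form $a_{i0}b_{0l}$ or $b_{j0}a_{0l}$.
\end{definition}

\begin{lemma}[cf.\ \cite{Cohn66}]\label{lem:normal}
The normal words form a $\Lambda$-basis of $R$.
\begin{proof}
Write the relations as the reductions
\begin{equation}\label{eq:reductions}
a_{i0}b_{0l}\ \to\ \delta_{il}-\sum_{j\ne0}a_{ij}b_{jl},\qquad
b_{j0}a_{0l}\ \to\ \delta_{jl}-\sum_{i\ne0}b_{ji}a_{il}.
\end{equation}
Each lowers the number of indices equal to $0$. The only ambiguities are $a_{i0}b_{00}a_{0l}$ and $b_{j0}a_{00}b_{0l}$. Both ways of reducing the first lead to
\[(\delta_{i0}+\delta_{l0}-1)\,a_{il}+\sum_{j\ne0}\sum_{h\ne0}a_{ij}b_{jh}a_{hl},\]
and the second is symmetric. The diamond lemma \cite[Thm.~1.2]{Bergman} applies.
\end{proof}
\end{lemma}

\begin{notation}
Let $R_d$ be the span of the normal words of length $d$. For $s\in S$, let $f\mapsto f/s$ be the linear map on $R$ which deletes the last letter of a normal word ending in $s$ and kills all other normal words. Define $f\mapsto s\backslash f$ in the same way, using the first letter.
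\end{notation}

\begin{lemma}\label{lem:transfer}
Let $E$ be a $\Lambda$-algebra with a valuation $v$. Let $\psi:\Lambda\langle S\rangle\to E$ be a homomorphism with $\psi(A)\psi(B)=0$ and $\psi(B)\psi(A)=0$, and let $\Psi:R\to E$ be the linear map agreeing with $\psi$ on normal words. Suppose that $\Psi$ is injective and that
\begin{equation}\label{eq:gain}
v\Psi(f/s)>v\Psi(f),\qquad v\Psi(s\backslash f)>v\Psi(f)
\end{equation}
for all $f\ne0$ and all entries $s$ of $A$ and $B$. Then $v\Psi$ is a valuation on $R$, and $\Psi$ induces an embedding of graded rings $\gr R\to\gr E$.
\begin{proof}
We first show that, for all $f,g\in R$,
\begin{equation}\label{eq:junction}
\begin{aligned}
\Psi(fg)-\Psi(f)\Psi(g)={}&\sum_i\Psi\big((f/a_{i0})(b_{0i}\backslash g)\big)\\
&+\sum_j\Psi\big((f/b_{j0})(a_{0j}\backslash g)\big).
\end{aligned}
\end{equation}
By bilinearity we may assume that $f$ and $g$ are normal words. If their concatenation is normal, both sides vanish. If $f=f'a_{i0}$ and $g=b_{0l}g'$, then
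\[fg=\delta_{il}f'g'-\sum_{j\ne0}f'a_{ij}b_{jl}g'.\]
The words in the last sum are normal: the middle pair is allowed since $j\ne0$, and the outer indices $i$ and $l$ have not changed. As $\sum_j\psi(a_{ij}b_{jl})=0$, we get $\Psi(fg)=\delta_{il}\Psi(f'g')+\psi(f)\psi(g)$, which is \eqref{eq:junction}. The case $f=f'b_{j0}$, $g=a_{0l}g'$ is symmetric.

Next we show that, for non-zero $f$ and $g$,
\begin{equation}\label{eq:almost}
v\big(\Psi(fg)-\Psi(f)\Psi(g)\big)>v\Psi(f)+v\Psi(g).
\end{equation}
We use induction on the greatest length of a normal word occurring in $f$. Every non-zero summand on the right of \eqref{eq:junction} has the form $\Psi(f'g')$ with $f'=f/s$ and $g'=s'\backslash g$. By induction its value is $v\Psi(f')+v\Psi(g')$, which exceeds $v\Psi(f)+v\Psi(g)$ by \eqref{eq:gain}. This proves \eqref{eq:almost}.

Thus $\ini\Psi(fg)=\ini\Psi(f)\cdot\ini\Psi(g)$, and both assertions follow.
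\end{proof}
\end{lemma}

\subsection{The shift model}

Let $X$ be the set of symbols
\[p_{ij},\quad q,\quad z_j,\quad w_i,\quad u\qquad(0<i<m,\ 0<j<n,\ u\in U).\]
Let $P$ be the commutative polynomial ring over $\Lambda$ in variables $x_r$, for $x\in X$ and $r\in\bN$. We call $r$ the \emph{position} of $x_r$. Let $\sigma$ be the $\Lambda$-algebra endomorphism of $P$ given by $x_r\mapsto x_{r+1}$. We use the convention $z_{0,r}=w_{0,r}=1$.

\begin{definition}
For $s\in S$ and $r\ge1$ define $s^{(r)}\in P$ by
\begin{align*}
a_{ij}^{(r)}&=p_{ij,r}&&(i,j\ne0),\\
a_{i0}^{(r)}&=-\textstyle\sum_{j\ne0}p_{ij,r}\,z_{j,r}&&(i\ne0),\\
a_{0j}^{(r)}&=-\textstyle\sum_{i\ne0}w_{i,r-1}\,a_{ij}^{(r)}&&(\text{all }j),\\
b_{ji}^{(r)}&=z_{j,r-1}\,q_r\,w_{i,r}&&(\text{all }i,j),\\
u^{(r)}&=u_r&&(u\in U).
\end{align*}
Let $\varphi:R\to P$ be the linear map sending a normal word $s_1\cdots s_d$ to $s_1^{(1)}\cdots s_d^{(d)}$.
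\end{definition}

\begin{remark}\label{rmk:zero}
We have $\sigma(s^{(r)})=s^{(r+1)}$. Moreover $\sum_ja_{ij}^{(r)}z_{j,r}=0$ for all $i$, and $\sum_iw_{i,r}a_{ij}^{(r+1)}=0$ for all $j$. Hence
\[A^{(r)}B^{(r+1)}=0,\qquad B^{(r)}A^{(r+1)}=0.\]
\end{remark}

If $Y$ is a finite set of variables, the \emph{$Y$-coefficients} of an element of $P$ are its coefficients as a polynomial in $Y$. They are polynomials in the remaining variables. The next lemma says that deleting a letter only involves a bounded part of each monomial.

\begin{lemma}\label{lem:local}
Let $d\ge1$, $f\in R_d$ and $s\in S$, and let $f'$ be $f/s$ or $s\backslash f$. There is a finite set $Y$ of variables such that $\varphi(f)$ has total degree at most $5$ in $Y$, and $\varphi(f')$ is a $\bZ[Y]$-linear combination of the $Y$-coefficients of $\varphi(f)$.
\begin{proof}
We first treat $f/s$. Let $Y$ consist of the variables of positions $d-1$ and $d$, omitting those that belong to letters of $U$ not occurring in $f$. The last letter of a word contributes degree at most $3$ in $Y$, the previous letter at most $2$, and the others nothing.

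Let $N$ be the $\bZ[Y]$-module generated by the $Y$-coefficients of $\varphi(f)$. A polynomial lies in $N$ exactly when its $Y$-coefficients are integer combinations of those of $\varphi(f)$. So $N$ contains $\varphi(f)$, and it is closed under two operations: selecting the terms whose monomial in $Y$ lies in a prescribed set, and exact division by a monomial in $Y$.

Put $g_s=\varphi(f/s)$. Then $\varphi(f)=\sum_sg_s\,s^{(d)}$, and no $g_s$ involves a variable of position $d$. View $\varphi(f)$ as a polynomial in the variables of position $d$, and take the coefficients of $u_d$, of $p_{ij,d}$, of $p_{i1,d}z_{1,d}$ and of $q_dw_{i,d}$. We find that $N$ contains every $g_u$, and also the elements
\begin{align*}
C_{ij}&=g_{a_{ij}}-w_{i,d-1}\,g_{a_{0j}}&&(i\ne0,\ \text{all }j),\\
D_i&=g_{b_{0i}}+\textstyle\sum_{j\ne0}z_{j,d-1}\,g_{b_{ji}}&&(\text{all }i).
\end{align*}

Call the product of the factors of position $d-1$ in a monomial its \emph{tail}, and omit that position from the notation. In the image of a normal word of length $d-1$, the possible tails are the following, where $i',j'\ne0$:
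\[\begin{array}{c|cccccc}
\text{last letter}&a_{ij}\ (j\ne0)&a_{i0}&b_{ji}\ (i\ne0)&b_{j0}&u&\text{none}\\ \hline
\text{tail}&p_{i'j}&p_{i'j'}z_{j'}&qw_i&q&u&1
\end{array}\]

No word in $f/a_{0j}$ ends in a letter $b_{l0}$, so the tail $q$ does not occur in $g_{a_{0j}}$. Therefore no tail of $w_1g_{a_{0j}}$ is in the table, whereas every tail of $g_{a_{1j}}$ is. Selecting terms in $C_{1j}$ and dividing by $w_1$ gives $g_{a_{0j}}\in N$. Then $g_{a_{ij}}=C_{ij}+w_ig_{a_{0j}}\in N$ for $i\ne0$.

No word in $f/b_{0i}$ ends in a letter $a_{l0}$, so the tails of $g_{b_{0i}}$ contain no variable $z$. For $j\ne0$, a tail of $z_jg_{b_{ji}}$ either has $z_j$ as its only $z$-factor, or equals $p_{i'j'}z_{j'}z_j$. In every case the tail determines $j$. Selecting terms in $D_i$ and dividing by $z_j$ gives $g_{b_{ji}}\in N$ for all $j$.

The case of $s\backslash f$ follows by symmetry. Reversing words and transposing $A$ and $B$ exchanges $m$ with $n$ and preserves normality. On images of words of length $d$ this corresponds to the renaming
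\begin{gather*}
p_{ij,r}\mapsto p_{ji,d+1-r},\qquad q_r\mapsto q_{d+1-r},\qquad u_r\mapsto u_{d+1-r},\\
z_{j,r}\mapsto w_{j,d-r},\qquad w_{i,r}\mapsto z_{i,d-r}.\qedhere
\end{gather*}
\end{proof}
\end{lemma}

\begin{corollary}\label{cor:injective}
The map $\varphi$ is injective on each $R_d$.
\begin{proof}
This is clear for $d=0$. If $d\ge1$, $f\in R_d$ and $\varphi(f)=0$, then $\varphi(f/s)=0$ for all $s$ by Lemma~\ref{lem:local}. By induction every $f/s$ is zero, so $f=0$.
\end{proof}
\end{corollary}

\subsection{Admissible valuations}

\begin{definition}
A valuation $\nu:P\to\Gamma\cup\{\infty\}$ is \emph{admissible with bound} $\eta\in\Gamma^{\ge0}$ if all variables have non-negative value and the following hold:
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{A1} $\nu(\sigma f-f)>\nu(f)$ for all $f\ne0$;
\item\label{A2} if $f$ has total degree at most $M$ in a finite set $Y$ of variables, then every $Y$-coefficient of $f$ has value at least $\nu(f)-M\eta$.
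\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\nu$ be admissible with bound $\eta$, and let $\lambda>5\eta$. Then
\[v\Big(\sum_df_d\Big)=\min_d\big(\nu\varphi(f_d)-d\lambda\big)\qquad(f_d\in R_d)\]
is a valuation on $R$ extending $\nu|_\Lambda$. Its graded ring is a subring of $(\gr P)[t]$ containing $\gr\Lambda$ and $\ini(q_1)t$.
\begin{proof}
By \ref{A1} and Lemma~\ref{lem:skew}, the ring $E=P[t;\sigma]$ has a valuation with $v(t)=-\lambda$ and graded ring $(\gr P)[t]$. Put $\psi(s)=s^{(1)}t$ for $s\in S$. By Remark~\ref{rmk:zero}, $\psi(A)\psi(B)=0$ and $\psi(B)\psi(A)=0$. The associated linear map is $\Psi(\sum f_d)=\sum\varphi(f_d)t^d$, which is injective by Corollary~\ref{cor:injective}.

Let $d\ge1$ and $0\ne f\in R_d$, and let $f'$ be $f/s$ or $s\backslash f$. Lemma~\ref{lem:local} and \ref{A2} give $\nu\varphi(f')\ge\nu\varphi(f)-5\eta$. Hence
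\[v\Psi(f')\ge v\Psi(f)+\lambda-5\eta>v\Psi(f).\]
Taking the minimum over the homogeneous components yields \eqref{eq:gain} for every $f\ne0$. So Lemma~\ref{lem:transfer} applies. Finally, $\Psi$ is the identity on $\Lambda$ and $\Psi(b_{00})=q_1t$.
\end{proof}
\end{proposition}

\section{Shifts acting trivially on the graded ring}\label{sec:shifts}

\subsection{Finite differences}

For $x\in X$ and $j\in\bN$ put $e_{x,j}=(\sigma-1)^jx_0$. Then
\[x_r=\sum_j\binom rje_{x,j},\qquad \sigma(e_{x,j})=e_{x,j}+e_{x,j+1}.\]
The change of variables is unitriangular with integer coefficients, so $P$ is the polynomial ring over $\Lambda$ in the $e_{x,j}$. Define the Hasse derivatives in these coordinates by $f(e+T)=\sum_\alpha(D^\alpha f)T^\alpha$.

\begin{lemma}\label{lem:taylor}
Let $\nu$ be a valuation on $P$, and let $\eta$ and $\gamma_j$ $(j\in\bN)$ be elements of $\Gamma$ with $0\le\gamma_j\le\eta$. Write $\alpha\cdot\gamma=\sum\alpha_{x,j}\gamma_j$. Suppose that
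\begin{enumerate}
\item $\nu(D^\alpha f)\ge\nu(f)-\alpha\cdot\gamma$ for all $f$ and $\alpha$;
\item $\nu(e_{x,0})\ge0$ and $\nu(e_{x,j+1})>\gamma_j$ for all $x$ and $j$.
\end{enumerate}
Then $\nu$ is admissible with bound $\eta$.
\begin{proof}
By (2), all $e_{x,j}$ have non-negative value, and hence so do all $x_r$. For $f\ne0$, every term of
\[\sigma f-f=\sum_{\alpha\ne0}(D^\alpha f)\prod_{x,j}e_{x,j+1}^{\alpha_{x,j}}\]
has value greater than $\nu(f)$. This is \ref{A1}.

Let $f$ have degree at most $M$ in $Y$, and take new indeterminates $T_\xi$ for $\xi\in Y$. The substitution $\xi\mapsto\xi+T_\xi$ adds to each $e_{x,j}$ a linear form in the $T_\xi$ with integer coefficients. It therefore sends $f$ to a polynomial $\sum_{|\beta|\le M}f_\beta T^\beta$ in which $f_\beta$ is an integer combination of the $D^\alpha f$ with $|\alpha|=|\beta|$. By (1), $\nu(f_\beta)\ge\nu(f)-M\eta$.

Now replace $T_\xi$ by $T_\xi-\xi$. The result is $f$ with $T_\xi$ in place of $\xi$. So the $Y$-coefficients of $f$ are $\bZ[Y]$-linear combinations of the $f_\beta$, which gives \ref{A2}.
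\end{proof}
\end{lemma}

\begin{example}
Suppose that $\Gamma$ is not cyclic. Then it contains elements $0\le\gamma_0<\gamma_1<\dots<\eta$. Take $\Lambda=k$, and let $\nu$ be the monomial valuation in the coordinates $e_{x,j}$ with $\nu(e_{x,j})=\gamma_j$. Lemma~\ref{lem:taylor} and Proposition~\ref{prop:criterion} give a valuation on $L_k(m,n)$ with commutative graded ring. This already suffices for Theorem~\ref{intro:A}(1). The rest of the section serves to control the graded ring.
\end{example}

\subsection{Dense value groups}

Informally, we now replace each $e_{x,j}$ by a generic infinite series whose exponents stay in a short interval. The valuation is computed on the partial sums.

\begin{lemma}\label{lem:immediate}
Let $\Lambda$ be a countable commutative ring with a real valuation $v$ whose finite values form a dense subgroup $\Gamma$ of $\bR$. Let $I$ be a countable set, and let $\beta_i<\gamma_i$ $(i\in I)$ be real numbers. Then $v$ extends to a valuation $\nu$ on $\Lambda[e_i:i\in I]$, with the same graded ring as $\Lambda$, such that
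\[\nu(e_i)>\beta_i\qquad\text{and}\qquad\nu(D^\alpha f)\ge\nu(f)-\alpha\cdot\gamma\]
for all $i$, $f$ and $\alpha$.
\begin{proof}
Enumerate the non-zero polynomials as $f_1,f_2,\dots$. We construct points $c_l\in\Lambda^I$ and $\rho_l\in\bR^I$, starting with $c_0=0$ and $\rho_0=\beta$, so that for all $l\ge1$ and $i\in I$
\begin{equation}\label{eq:steps}
\rho_{l-1,i}<\rho_{l,i}<\gamma_i,\qquad v(c_{l,i}-c_{l-1,i})=\rho_{l,i}.
\end{equation}

Given $c_{l-1}$ and $\rho_{l-1}$, write $f_l(c_{l-1}+T)=\sum_\alpha g_\alpha T^\alpha$ with $g_\alpha\in\Lambda$. Choose $\rho_{l,i}\in\Gamma\cap(\rho_{l-1,i},\gamma_i)$ so that the numbers $v(g_\alpha)+\alpha\cdot\rho_l$, for $g_\alpha\ne0$, are pairwise distinct. This excludes finitely many hyperplanes involving finitely many coordinates, so it is possible by density. Let $\mu_l$ be the least of these numbers. Pick $h_i\in\Lambda$ of value $\rho_{l,i}$ and put $c_l=c_{l-1}+h$. Expanding in powers of $h$ gives
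\[v\big(f_l(c_l)\big)=\mu_l,\qquad v\big((D^\alpha f_l)(c_l)\big)\ge\mu_l-\alpha\cdot\rho_l.\]

For $N\ge l$ we have $v(c_{N,i}-c_{l,i})>\rho_{l,i}$ by \eqref{eq:steps}. Taylor expansion at $c_l$ then gives
\begin{equation}\label{eq:stable}
v\big(f_l(c_N)-f_l(c_l)\big)>\mu_l,\qquad v\big((D^\alpha f_l)(c_N)\big)\ge\mu_l-\alpha\cdot\rho_l.
\end{equation}
In particular, for every non-zero $f$ the sequence $v(f(c_N))$ is eventually constant and finite. Let $\nu(f)$ be its eventual value. Since evaluation is a ring homomorphism, $\nu$ is a valuation extending $v$.

The first inequality in \eqref{eq:stable} says that $f_l$ has the same initial form as $f_l(c_l)\in\Lambda$, so the graded ring is $\gr\Lambda$. The second gives the bound on derivatives, because $\rho_{l,i}<\gamma_i$. Finally $v(c_{N,i})=\rho_{1,i}>\beta_i$ for all $N\ge1$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:dense}
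Let $\Lambda$ be a countable commutative ring with a real valuation. Suppose that $\gr\Lambda$ is a graded field and that the value group $\Gamma$ is dense in $\bR$. For $m,n\ge2$, the valuation extends to a valuation on $L_\Lambda(m,n)$ with values in $\Gamma$ and graded ring $(\gr\Lambda)[t]$.
\begin{proof}
Take $U=\emptyset$, and put $\gamma_j=1-2^{-j-1}$ for $j\ge-1$. Apply Lemma~\ref{lem:immediate} to $P=\Lambda[e_{x,j}]$, assigning the pair $\gamma_{j-1}<\gamma_j$ to $e_{x,j}$. The resulting real valuation satisfies $\gr P=\gr\Lambda$, and it is admissible with bound $1$ by Lemma~\ref{lem:taylor}.

Choose $\lambda\in\Gamma$ with $\lambda>5$. Proposition~\ref{prop:criterion} gives a valuation on $L_\Lambda(m,n)$ with values in $\Gamma$. Its graded ring lies in $(\gr\Lambda)[t]$ and contains $\gr\Lambda$ and $\ini(q_1)t$. Since $\ini(q_1)$ is a unit of $\gr\Lambda$, it is all of $(\gr\Lambda)[t]$.
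\end{proof}
\end{theorem}

\begin{corollary}\label{cor:banach}
There is a Banach $\bC_p$-algebra with a multiplicative norm which admits an invertible $3\times2$ matrix and whose graded ring is $(\gr\bC_p)[t]$, with $t$ of degree $0$.
\begin{proof}
Apply Theorem~\ref{thm:dense} to $\Lambda=\overline{\bQ}$ with a $p$-adic valuation and $(m,n)=(3,2)$, and pass to the completion. This does not change the graded ring, and the closure of $\Lambda$ is $\bC_p$. Multiply $t$ by a homogeneous unit to give it degree $0$.
\end{proof}
\end{corollary}

\subsection{Non-archimedean value groups}

Here \eqref{eq:gain} will hold for reasons of degree, and we can realize the shift inside a field of Laurent series. Write $\sigma$ also for the continuous $k$-automorphism of $K=k(\!(y)\!)$ with $\sigma(y)=y+y^2$. It satisfies $\ord(\sigma f-f)>\ord(f)$ for $f\ne0$. Its powers are distinct, since $\sigma^r(y)$ is a polynomial of degree $2^r$.

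\begin{lemma}\label{lem:generic}
Let $\Lambda=k$ and let $X$ be countable. There is an injective $k$-algebra homomorphism $\theta:P\to K$ which commutes with $\sigma$ and maps every variable into $y^2k[\![y]\!]$.
\begin{proof}
Let $k_0$ be the prime field and let $\Omega=(y^2k_0[\![y]\!])^X$, a completely metrizable space. For $c\in\Omega$ and a polynomial $Q$ over $k_0$ in the variables $x_r$, let $Q(c)$ be the result of substituting $\sigma^r(c_x)$ for $x_r$. The fields $k$ and $k_0(\!(y)\!)$ are linearly disjoint over $k_0$. So it is enough to find $c$ with $Q(c)\ne0$ for each of the countably many $Q\ne0$. By Baire's theorem, it is enough to show that no $Q\ne0$ vanishes on a non-empty open set $O\subseteq\Omega$.

Suppose otherwise, and take such a $Q$ of least degree for the given $O$. It is not constant. Fix $c\in O$ and $x\in X$, let $Q_r=\partial Q/\partial x_r$, and let $M$ bound the positions occurring in $Q$. Replacing $c_x$ by $c_x+h$, with $h$ of large order, we stay in $O$, and so
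\[\ord\Big(\sum_{r\le M}Q_r(c)\,\sigma^r(h)\Big)\ge2\ord(h).\]
By Dedekind's independence of automorphisms there are $h_0,\dots,h_M\in k_0(\!(y)\!)$ such that the matrix $(\sigma^r(h_j))_{r,j\le M}$ is invertible. Take $h=y^Nh_j$ and invert this matrix. We get $\ord\big(Q_r(c)\sigma^r(y^N)\big)\ge2N-C$ for all large $N$, with $C$ independent of $N$. Hence $Q_r(c)=0$.

Thus all partial derivatives of $Q$ vanish on $O$, and by minimality they are zero. So the characteristic is a prime $p$ and $Q$ is a $p$-th power, which again contradicts minimality.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:nonarch}
Let $\Gamma$ be non-archimedean, and let $\Lambda=k$ in Context~\ref{cont:R}.
\begin{enumerate}
\item For a suitable finite $U$, the ring $R$ has a valuation into $\Gamma$ with graded ring $k[y^{\pm1},\tau^{\pm1},t^{\pm1}]$.
\item If $k$ is countable, then for a suitable countable $U$ the ring $R$ has a valuation into $\Gamma$ whose graded ring is the graded field $k(\tau)[y^{\pm1},t^{\pm1}]$.
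\end{enumerate}
\begin{proof}
Choose $\varepsilon,\lambda\in\Gamma$ with $0<N\varepsilon<\lambda$ for all $N\ge1$. By Lemma~\ref{lem:skew}, $\ord$ extends to $K[\tau^{\pm1};\sigma]$ with $\ord(\tau)=0$ and graded ring $k[y^{\pm1},\tau^{\pm1}]$.

In case (1) let $E_0$ be this ring. In case (2) let $E_0$ be its Ore skew field of fractions. Both $\ord$ and $-\deg_\tau$ extend to valuations on that skew field. Its graded ring for $\ord$ is $k(\tau)[y^{\pm1}]$, because $\ini(fg^{-1})=\ini(f)\ini(g)^{-1}$. Let $E=E_0[t^{\pm1}]$, with $t$ central, and give it the valuation
\[v\Big(\sum_df_dt^d\Big)=\min_d\big(\ord(f_d)\,\varepsilon-d\lambda\big).\]
Then $\gr E$ is the ring in the statement. In case (2) its non-zero homogeneous components are the spaces $k(\tau)y^it^j$, so it is a graded field.

To each letter $s$ we attach an element $h_s\in E_0$ with $\deg_\tau h_s\le0$ and a weight $\wt(s)\in\bZ$. For the entries of $A$ and $B$ we take $(h_s,\wt(s))=(0,1)$. We let $U$ contain one letter for each of the pairs
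\[(y,0),\quad(y^{-1},0),\quad(\tau^{-1},0),\quad(1,1),\quad(1,-1).\]
In case (2) we add one letter for each pair $(g^{-1},0)$ with $0\ne g\in k[\tau]$. With $\theta$ as in Lemma~\ref{lem:generic}, put
\[\psi(s)=\big(h_s+\theta(s^{(1)})\tau\big)\,t^{\wt(s)}.\]
We check the hypotheses of Lemma~\ref{lem:transfer}. Remark~\ref{rmk:zero} gives $\psi(A)\psi(B)=0$ and $\psi(B)\psi(A)=0$.

Let $f\ne0$, and let $f_d\in R_d$ be its non-zero component of greatest length. At $t=1$, the element $\Psi(f)$ becomes the sum of $\theta\varphi(f_d)\tau^d$ and an element of smaller degree in $\tau$. This is non-zero by Corollary~\ref{cor:injective}. Hence $\Psi$ is injective.

Extend the weight additively to words, and let $W$ be the greatest weight of a normal word occurring in $f$. By injectivity the coefficient of $t^W$ in $\Psi(f)$ is non-zero, so $v\Psi(f)\in-W\lambda+\bZ\varepsilon$. If $s$ is an entry of $A$ or $B$, then all words in $f/s$ and $s\backslash f$ have weight less than $W$. This proves \eqref{eq:gain}.

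So $R$ has a valuation with $\gr R\subseteq\gr E$. For $u\in U$ we have $\ord(h_u)\le1<\ord\theta(u_1)$, so $\gr R$ contains the initial form of $h_ut^{\wt(u)}$. It therefore contains $y^{\pm1}$, $t^{\pm1}$, $\tau^{-1}$ and, in case (2), all the $g^{-1}$. It also contains $\ini\psi(b_{00})$, which is a non-zero scalar multiple of some $y^i\tau t$. Hence $\gr R=\gr E$.
\end{proof}
\end{theorem}

\section{The embedding problem}\label{sec:embedding}

\begin{theorem}\label{thm:classification}
Let $\Gamma$ be an ordered abelian group. The following implications hold for rings $R$ with a valuation into $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is cyclic and $\gr R$ is a right Ore domain, then $R$ embeds in a skew field.
\item If $\Gamma$ is locally cyclic, $R$ is a $k$-algebra and $\gr R$ is a finitely generated commutative $k$-algebra, then $R$ embeds in a skew field.
\item If $\Gamma$ is archimedean and $\gr R$ is a graded field, then $R$ embeds in a skew field.
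\end{enumerate}
In each case, if the condition on $\Gamma$ fails, there is a valued ring without IBN which has a commutative graded ring and satisfies the remaining hypotheses.
\begin{proof}
Statement (1) is Fact~\ref{fact:cohn}. In (2), the algebra $\gr R$ has finitely many homogeneous generators. All values then lie in a cyclic subgroup of $\Gamma$, and (1) applies.

In (3) we may assume $\Gamma\subseteq\bR$. The completion $\widehat R$ is a valued ring with the same graded ring. For non-zero $a\in\widehat R$ there is $b$ with $v(1-ab)>0$, so $ab$ is inverted by a geometric series. Thus every non-zero element of $\widehat R$ is right invertible, and $\widehat R$ is a skew field.

For the counterexamples take $(m,n)=(3,2)$. If $\Gamma$ is not archimedean, Theorem~\ref{thm:nonarch}(1) covers cases (1) and (2), and Theorem~\ref{thm:nonarch}(2) covers case (3).

Suppose now that $\Gamma\subseteq\bR$ is not cyclic. Then it has a countable subgroup $\Gamma_0$ which is dense in $\bR$. If $\Gamma$ is not locally cyclic, we can take $\Gamma_0\cong\bZ^2$. Let $k_0$ be the prime field of $k$, and let $\Lambda$ be the group algebra $k_0[\Gamma_0]$, valued by the least element of the support. By Theorem~\ref{thm:dense} and Lemma~\ref{lem:tensor}, the $k$-algebra $L_\Lambda(3,2)\otimes_{k_0}k$ has a valuation with graded ring $k[\Gamma_0][t]$. This ring is commutative, and it is finitely generated if $\Gamma_0\cong\bZ^2$.
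\end{proof}
\end{theorem}

\begin{remark}
In these examples even the multiplicative monoid $R\setminus\{0\}$ does not embed in a group. Indeed, in $L_\Lambda(3,2)$ put $a=a_{00}$, $b=-a_{01}$, $c=a_{10}$ and $d=-a_{11}$. Then
\[a\,b_{02}=b\,b_{12},\qquad c\,b_{02}=d\,b_{12},\qquad a\,b_{01}=b\,b_{11}.\]
As Malcev observed \cite{Malcev}, three such equations force $c\,b_{01}=d\,b_{11}$ in a group. Here the two sides differ by $1$.
\end{remark}

\subsection{Application to rings with involution}

We recall Marshall's notion \cite{Marshall}, in the case of support zero.

\begin{definition}\label{def:star}
Let $H$ be a domain with an involution $*$. A \emph{$*$-ordering} of $H$ is a set $\Pi$ of symmetric elements such that:
\begin{enumerate}
\item $1\in\Pi$, $\Pi\cap-\Pi=\{0\}$, and every symmetric element lies in $\Pi\cup-\Pi$;
\item if $f,g\in\Pi$ and $h\in H$, then $f+g$, $fg+gf$ and $hfh^*$ lie in $\Pi$.
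\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:star}
Let $L=L_\bQ(3,2)$ and $H=L\otimes_\bQ L^{\op}$, with the involution $(f\otimes g)^*=g\otimes f$. Then $H$ is a finitely presented $\bQ$-algebra without IBN, it is a domain, and it has a $*$-ordering.
\begin{proof}
Finite presentation and the failure of IBN are clear. Let $\Lambda$ be the group algebra over $\bQ$ of $\bZ+\bZ\sqrt2$, valued by the least element of the support. By Lemma~\ref{lem:normal}, $L$ is a subring of $L_\Lambda(3,2)$. So Theorem~\ref{thm:dense} gives $L$ a valuation, trivial on $\bQ$, with
\[\gr L\subseteq G:=\bQ[y_1^{\pm1},y_2^{\pm1},t].\]
By Lemma~\ref{lem:tensor}, $H$ has a valuation with $\gr H\subseteq G\otimes_\bQ G$. In particular $H$ is a domain. The involution preserves this valuation and induces the exchange of the factors on $\gr H$.

Choose three complex numbers whose six real and imaginary parts are algebraically independent. Send $y_1,y_2,t$ in the first copy of $G$ to these numbers, and in the second copy to their conjugates. This defines a ring embedding $\chi:G\otimes_\bQ G\to\bC$. For $f\ne0$ put $\ell(f)=\chi(\ini f)\in\bC^\times$. Then
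\[\ell(fg)=\ell(f)\ell(g),\qquad\ell(f^*)=\overline{\ell(f)}.\]

Let $\Pi$ consist of $0$ and the non-zero symmetric $f$ with $\ell(f)>0$. Condition (1) holds because $\ell$ is real on symmetric elements.

If $\ell(f)$ and $\ell(g)$ are positive reals, then $f+g\ne0$ and $\ell(f+g)$ is one of $\ell(f)$, $\ell(g)$ and $\ell(f)+\ell(g)$, hence positive. For non-zero $f,g\in\Pi$, apply this to the pair $f,g$ and to the pair $fg,gf$. Together with $\ell(hfh^*)=|\ell(h)|^2\ell(f)$ for $h\ne0$, this gives condition (2).
\end{proof}
\end{theorem}

\end{document}
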